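# Tetrahedron measures of genuine entanglement and a complete criterion for entropic measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric measures of genuine multipartite entanglement are built from the entanglement of the bipartitions of a state. We show that the volume of the four-qubit concurrence tetrahedron can increase under local operations and classical communication, and we correct the construction. When the edges are the $\alpha$-th powers of the concurrences, the $\gamma$-th power of the volume is an entanglement monotone in all finite dimensions if and only if $\alpha\le\log_2(4/3)$ and $\gamma\le 2/(3\alpha)$. The smallest of four such volumes is then a measure of genuine entanglement. For any number of parties, we also determine all continuous homogeneous functions of the bipartite entropies that are entanglement monotones. For four parties they are generated by ten linear functions, three of which decrease when one bipartite entropy increases. This gives measures that no nondecreasing function of the bipartite entropies can reproduce.

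## I. Introduction

Entanglement is the resource behind teleportation, secret sharing and many other quantum protocols, and comparing states as resources requires a measure of it [1]. For a pure state $|\psi\rangle$ of $n$ parties and a cut $A|\bar A$, two standard measures are the concurrence [2] and the entropy,

$$C_A=\sqrt{2(1-\mathrm{Tr}\rho_A^2)},\qquad S_A=-\mathrm{Tr}\rho_A\log_2\rho_A .$$

A pure state is biseparable if it is a product across some cut, and genuinely entangled otherwise. A measure $F$ of genuine multipartite entanglement (GME) must (a) vanish on biseparable states, (b) be positive on all other states, and (c) be an *entanglement monotone* [3,4]. Condition (c) means that

$$F(\psi)\ge\sum_k p_kF(\psi_k)\tag{1}$$

whenever local operations and classical communication (LOCC) turn $\psi$ into $\psi_k$ with probability $p_k$. It suffices to check (1) for one measurement by one party. The convex roof extends a pure-state monotone to a monotone on mixed states [1,3], so we consider only pure states. All local dimensions are finite and otherwise arbitrary.

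Xie and Eberly [5] proposed a triangle measure for three qubits, which turned out to violate (c) [6]. Jin et al. [7] modified the edges, and Ge et al. [8] found the range of edge exponents for which the area is a monotone. For four qubits, Guo, Jin, Li and Fei [9] proposed the volume of a tetrahedron whose edges are concurrences. Xie et al. [10] proposed the entropic fill, a tetrahedron measure whose monotonicity is supported numerically. Related constructions appear in [11,12]. Most recently, Gharahi [13] obtained a GME measure for all $n$ from the volume of a polytope defined by the cut entropies.

The monotonicity proofs in [8,13] use the same sufficient condition: the measure is a concave function of the cut values and is nondecreasing in each of them. We call a measure with the latter property *cutwise*. The genuinely multipartite concurrence (GMC) $\min_A C_A$ [4] is also cutwise. These works leave open whether the concurrence tetrahedron can be made into a monotone, and whether the sufficient condition is necessary.

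In this paper we answer both questions. In Sec. II we show that the volume of [9] violates (c), and we find exactly which exponents make the tetrahedron volume a monotone. In Sec. III we give a necessary and sufficient condition for a continuous homogeneous function of the cut entropies to be a monotone, for every $n$. The resulting class contains the measure of [13], and it is strictly larger than the class of cutwise monotones for all $n\ge4$. We conclude in Sec. IV.

## II. Tetrahedral entanglement measure of four-partite states

Let $E$ denote either $C^2$ or $S$. In both cases $E_A=E_{\bar A}$ vanishes exactly when the state is a product across the cut, and $E_A$ satisfies (1) [3]. Moreover,

$$E_{A\triangle B}\le E_A+E_B,\tag{2}$$

where $\triangle$ is the symmetric difference. For $C^2$ this is proved in [14]. For $S$ it follows from subadditivity and weak monotonicity [15], which give $S_{A\triangle B}\le S_{A\setminus B}+S_{B\setminus A}\le S_A+S_B$. Thus $d(A,B)=E_{A\triangle B}$ is a pseudometric on sets of parties.

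Fix $0<\alpha\le1$ and one party $l$ out of four, and call the others $i,j,k$. Consider the tetrahedron with vertices $\emptyset,\{i\},\{j\},\{k\}$ and squared edge lengths $d^\alpha$. Its Gram matrix $G$ and volume $V_l$ are given by

$$G_{ii}=E_i^\alpha,\qquad G_{ij}=\tfrac12\left(E_i^\alpha+E_j^\alpha-E_{ij}^\alpha\right),\qquad V_l=\tfrac16\sqrt{\det G}.\tag{3}$$

For $E=C^2$, the edges at the apex are $C_i^\alpha,C_j^\alpha,C_k^\alpha$ and the base edges are $C_{ij}^\alpha,C_{ik}^\alpha,C_{jk}^\alpha$. The tetrahedron of [9] has $\alpha=1$ and leaves out the party with the largest $C_l$. That work does not specify how the base edges are attached, and we use the attachment in (3).

Whatever the attachment, the volume of [9] violates (1). All seven concurrences of $(4|0000\rangle+|1111\rangle)/\sqrt{17}$ equal $8/17$, so its volume is $(8/17)^3$ times that of the Greenberger–Horne–Zeilinger (GHZ) state. The filter $\mathrm{diag}(1/4,1)$ on one qubit produces the GHZ state with probability $2/17>(8/17)^3$. The Appendix shows that, with the attachment (3), the volume can even increase in a deterministic conversion between four-qubit pure states.

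Put

$$\alpha_0=\log_2(4/3)\approx0.415 .$$

We need three lemmas. We write $u_+=\max(u,0)$.

**Lemma 1.** *Let $0<\alpha\le\alpha_0$, $x,y\ge0$, $z>0$ and $z^{1/\alpha}\le x^{1/\alpha}+y^{1/\alpha}$. Then*

$$\sqrt{(1-x/z)_+}+\sqrt{(1-y/z)_+}\le1.\tag{4}$$

*Proof.* We may take $z=1$ and $x,y<1$. Let $p=1/\alpha_0>2$. The hypothesis implies $x^p+y^p\ge1$. Write $x=1-\tau^2$ with $0<\tau\le1$. Then (4) says that $y\ge\tau(2-\tau)$, so it suffices to prove

$$\varphi(\tau):=(1-\tau^2)^p+\big(\tau(2-\tau)\big)^p\le1\qquad(0\le\tau\le1).$$

We have $\varphi(\tau)=\varphi(1-\tau)$, $\varphi(0)=1$ and $\varphi(1/2)=2(3/4)^p=1$. On $(0,1/2)$ the derivative $\varphi'$ has the sign of

$$h(\tau)=(p-2)\ln\frac{\tau}{1-\tau}+(p-1)\ln\frac{2-\tau}{1+\tau}.$$

In turn, $h'$ has the sign of $2(p-2)-(2p-1)\tau(1-\tau)$, which is decreasing there. So $h$ first increases and then possibly decreases, ending at $h(1/2)=0$. Hence $h$ can change sign only from negative to positive, and the maximum of $\varphi$ on $[0,1/2]$ is at an endpoint. $\square$

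The existence statement in the next lemma is a classical result of Blumenthal [16]. The derivative condition says that no dihedral angle is obtuse; see [17] for such simplices.

**Lemma 2.** *Let $d$ be a pseudometric on four points and $0<\alpha\le1$. Then the numbers $D=d^\alpha$ are the squared edge lengths of a tetrahedron. It is nondegenerate if $D$ satisfies all triangle inequalities strictly, as happens when $\alpha<1$ and all six distances are positive. If $\alpha\le\alpha_0$ and all six distances are positive, the partial derivative of $\det G$ with respect to each squared edge length is nonnegative.*

*Proof.* The triangle inequalities for $D$ give $0\le G_{ij}\le G_{ii}$ and $G_{ij}+G_{ik}-G_{jk}\le G_{ii}$. Let $m$ be the smallest off-diagonal entry of $G$, and let $J$ be the all-ones matrix. These inequalities make $G-mJ$ diagonally dominant with nonnegative entries, so $G$ is positive semidefinite. If they are strict, $G$ is positive definite.

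For the last claim, name the vertices $A,B,X,Y$ and put

$$f=D_{AB},\quad e=D_{XY},\quad a=D_{AX},\quad a'=D_{AY},\quad b=D_{BX},\quad b'=D_{BY}.$$

The determinant does not depend on the base vertex. With base vertex $X$ we find $\partial\det G/\partial f=G_{AB}G_{YY}-G_{AY}G_{BY}=Q/4$, where

$$Q=e(a+a'+b+b'-2f-e)-(a-a')(b-b').$$

We show that $Q\ge0$ using only the inequalities

$$|a-a'|\le e,\qquad|b-b'|\le e,\qquad a+b\ge f,\qquad a'+b'\ge f,\tag{5}$$

and (4) for the triples $(z;x,y)=(e;a,a')$, $(e;b,b')$, $(f;a,b)$, $(f;a',b')$.

The function $Q$ is nondecreasing in $b$ and $b'$ when $|a-a'|\le e$. It is nondecreasing in $a$ and $a'$ when $|b-b'|\le e$. Rescale so that $\max(e,f)=1$, and truncate first $a,a'$ and then $b,b'$ at $1$. This preserves (4) and (5) and does not increase $Q$. We can therefore write

$$a=1-s^2,\quad a'=1-s'^2,\quad b=1-t^2,\quad b'=1-t'^2,\qquad s,s',t,t'\in[0,1].$$

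We will use the following implication. Suppose that $0<z\le1$, $\sigma,\tau\in[0,1]$, and that $(z;1-\sigma^2,1-\tau^2)$ satisfies (4). Then

$$\sigma+\tau\ge1\quad\Longrightarrow\quad z\le1-(\sigma+\tau-1)^2.\tag{6}$$

To see this, write $z=1-r^2$ with $r\ge0$, and suppose that $r<q:=\sigma+\tau-1$. Then $\sigma,\tau\in[q,1]$, and concavity of $u\mapsto\sqrt{u^2-r^2}$ gives

$$\sqrt{\sigma^2-r^2}+\sqrt{\tau^2-r^2}\ge\sqrt{1-r^2}+\sqrt{q^2-r^2}>\sqrt z,$$

which contradicts (4).

*Case 1: $e=1\ge f$.* By (4), $s+s'\le1$ and $t+t'\le1$. Raising any of $s,s',t,t'$ within $[0,1]$ does not increase $Q$. When $s'=1-s$ and $t'=1-t$, expansion gives

$$Q=2\left[1-(s+t-1)^2-f\right].\tag{7}$$

If $s+t\ge1$, raise $s',t'$ to these values. Then (7) is nonnegative by (6) for $(f;a,b)$. The case $s'+t'\ge1$ is symmetric.

Otherwise all four sums $s+s'$, $t+t'$, $s+t$, $s'+t'$ are at most $1$. With $\mu=\max(s,t')$, we can raise $(s,s',t,t')$ to $(\mu,1-\mu,1-\mu,\mu)$. Then (7) gives $Q\ge2(1-f)\ge0$.

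*Case 2: $f=1>e$.* By (4), $s+t\le1$ and $s'+t'\le1$. If $s+s'\ge1$, raise $t,t'$ to $1-s,1-s'$. This does not increase $Q$, and afterwards

$$Q=\left[1-(s+s'-1)^2-e\right]\left[e+(s-s')^2\right].$$

This is nonnegative by (6) for $(e;a,a')$. The case $t+t'\ge1$ is symmetric.

Otherwise all four sums are again at most $1$. Regard $Q$ as a concave quadratic function of $e$. At $e=1$ it is nonnegative by the last step of Case 1. At $e_0=\max(|a-a'|,|b-b'|)$ it equals

$$2e_0\left[\min(a+b,\,a'+b')-1\right],$$

which is nonnegative by (5). The actual value of $e$ lies in $[e_0,1]$, so $Q\ge0$. $\square$

**Lemma 3.** *Let $|\psi_\epsilon\rangle\propto|0\cdots0\rangle+\epsilon\sum_{x\ne0}a_x|x\rangle$ with fixed coefficients $a_x$. Let $w_A$ be the sum of $|a_x|^2$ over the strings $x$ with a nonzero symbol on each side of the cut $A|\bar A$. As $\epsilon\to0$,*

$$E_A=\kappa(\epsilon)\,(w_A+o(1)),$$

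*where $\kappa=4\epsilon^2$ for $E=C^2$ and $\kappa=\epsilon^2\log_2\epsilon^{-2}$ for $E=S$.*

*Proof.* The coefficient matrix across the cut has the form $\begin{pmatrix}1&\epsilon u^T\\ \epsilon v&\epsilon N\end{pmatrix}$ with $\mathrm{Tr}NN^\dagger=w_A$. Multiplying on both sides by matrices $I+O(\epsilon)$ turns it into $1\oplus(\epsilon N-\epsilon^2vu^T)$. Hence the Schmidt probabilities other than the largest are $\epsilon^2(\mu_j+o(1))$, where the $\mu_j$ are the eigenvalues of $NN^\dagger$. Both formulas follow. $\square$

**Theorem 1.** *Let $E=C^2$ or $E=S$, and let $0<\alpha\le1$ and $\gamma>0$.*

*(i) The function $V_l^\gamma$ is an entanglement monotone in all finite dimensions if and only if*

$$\alpha\le\log_2\frac43\qquad\text{and}\qquad\gamma\le\frac{2}{3\alpha}.\tag{8}$$

*(ii) Under (8), the $\gamma$-th powers of*

$$\mathcal V=\min_lV_l\qquad\text{and}\qquad\prod_lV_l^{\lambda_l}\quad\Big(\lambda_l>0,\ \sum_l\lambda_l=1\Big)$$

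*are GME measures. In particular, the volume $\mathcal V$ itself is a GME measure for $\alpha\le\alpha_0$. If (8) fails, the $\gamma$-th power of some such geometric mean is not a monotone.*

*Proof.* *Sufficiency in (i).* If $V_l(\psi)=0$, then some edge vanishes by Lemma 2. That edge vanishes for every outcome of an LOCC protocol, so (1) holds.

Now let $V_l(\psi)>0$. Denote the six cut values of $\psi$ in (3) by $E^{(m)}$, and put $D_m=(E^{(m)})^\alpha$. The weights

$$\omega_m=\frac{D_m}{3}\,\frac{\partial\ln\det G}{\partial D_m}$$

are nonnegative by Lemma 2, and they sum to one because $\det G$ is a cubic form in the $D_m$.

Take an outcome $\psi_k$ with Gram matrix $G_k$ and cut values $r_{mk}E^{(m)}$. The eigenvalues of $G^{-1}G_k$ are nonnegative, and the Gram matrix is linear in the squared edge lengths. The arithmetic–geometric mean inequality and concavity of $r\mapsto r^\alpha$ give

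$$\left(\frac{V_l(\psi_k)}{V_l(\psi)}\right)^{2/3}\le\frac13\mathrm{Tr}(G^{-1}G_k)=\sum_m\omega_mr_{mk}^\alpha\le\Big(\sum_m\omega_mr_{mk}\Big)^\alpha .$$

Let $\theta=3\alpha\gamma/2\le1$. Since $\sum_kp_kr_{mk}\le1$ for each $m$, Jensen's inequality yields

$$\sum_kp_k\left(\frac{V_l(\psi_k)}{V_l(\psi)}\right)^\gamma\le\Big(\sum_{m}\omega_m\sum_kp_kr_{mk}\Big)^\theta\le1 .$$

*Necessity of the bound on $\gamma$.* The state $|\psi_\epsilon\rangle\propto|0000\rangle+\epsilon|1111\rangle$ can be filtered to the GHZ state with probability $2\epsilon^2/(1+\epsilon^2)$. By Lemma 3, every $V_l^\gamma(\psi_\epsilon)$ is $O(\kappa^{3\alpha\gamma/2})$. This is $o(\epsilon^2)$ when $3\alpha\gamma>2$, so (1) fails for small $\epsilon$.

*Necessity of the bound on $\alpha$.* Take $l=4$, let party 4 be in the state $|0\rangle$, and give the other parties the states

$$|\xi\rangle\propto|000\rangle+\epsilon\big(|110\rangle+|201\rangle+\delta|311\rangle\big),$$

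$$|\xi'\rangle\propto|000\rangle+\epsilon\big(|110\rangle+|201\rangle+\delta|011\rangle\big).$$

Party 1 converts $\xi$ into $\xi'$ with certainty by the measurement

$$M_\pm=\tfrac1{\sqrt2}\big(|0\rangle\langle0|+|1\rangle\langle1|+|2\rangle\langle2|\pm|0\rangle\langle3|\big).$$

After the outcome $-$, parties 1 and 2 each apply the phase $-1$ to their level $|1\rangle$.

Both states have $w_2=w_3=w_{12}=w_{13}=1+\delta^2$, while $w_1=w_{23}$ drops from $2+\delta^2$ to $2$. By (3) and Lemma 3,

$$\frac{\det G}{\kappa^{3\alpha}}\longrightarrow\frac{x^2(2y-x)}2,\qquad x=w_1^\alpha,\quad y=(1+\delta^2)^\alpha .$$

The limit is strictly decreasing in $x$ for $x\ge4y/3$. If $\alpha>\alpha_0$, we can choose $\delta>0$ with $2^\alpha>4y/3$. Then $V_4(\xi')>V_4(\xi)$ for small $\epsilon$.

*Part (ii).* A minimum of monotones is a monotone, and so is a weighted geometric mean, by Hölder's inequality. For a genuinely entangled state, every $V_l$ is positive by Lemma 2. Each of the seven cuts labels an edge of at least three of the four tetrahedra, so some $V_l$ vanishes on every biseparable state. This proves (a), (b) and (c).

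If $3\alpha\gamma>2$, the first counterexample applies to every mean. If $\alpha>\alpha_0$, tensor both $\xi$ and $\xi'$ with a state proportional to $|0000\rangle+\eta|1111\rangle$. This replaces each $E_A$ by $uE_A+v$, with $u,v>0$ independent of $A$ and $(u,v)\to(1,0)$ as $\eta\to0$. All triangle inequalities become strict, so all four volumes are positive, and $V_4$ still increases for small $\eta$. The geometric mean then increases when $\lambda_4$ is close to $1$. $\square$

For $n>4$ parties, take the minimum of $\mathcal V$ over all groupings of the parties into four nonempty blocks. Every cut occurs in some grouping, so this is a GME measure for $\alpha\le\alpha_0$.

## III. Entropic entanglement measures of $n$-partite states

The proof of Theorem 1 needed the volume to be nondecreasing in each edge. We now determine what monotonicity requires of a general function of the cut entropies.

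Let $\mathbf S(\psi)$ be the vector of the entropies of the $2^{n-1}-1$ cuts. Let $\Gamma$ be the closed convex cone generated by these vectors, over all finite local dimensions. An *entropic function* is a function

$$F(\psi)=f(\mathbf S(\psi)),$$

where $f$ is continuous on $\Gamma$ and $f(tv)=tf(v)$ for $t\ge0$. Homogeneity gives $F(\psi^{\otimes m})=mF(\psi)$. The polytope measure of [13] has this form, as does $V_l^{2/(3\alpha)}$ with $E=S$.

Fix a party $i$. Every cut has exactly one side $B$ that does not contain $i$, and we label the cut by that side. An *access structure for $i$* is a nonempty family $\mathcal U$ of such sides that is closed under adding parties other than $i$. Define the cone

$$K=\Big\{c:\ \sum_{B\in\mathcal U}c_B\ge0\ \text{ for every party } i\text{ and every access structure }\mathcal U\text{ for }i\Big\}.$$

Alhejji and Smith [18] characterized the linear entropic formulas that are monotone under local operations on mixed states. The linear case of the next theorem is an LOCC counterpart of their result and is close to it in method.

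**Theorem 2.** *For any $n\ge2$ and any entropic function $F=f(\mathbf S)$, the following are equivalent.*

*(i) $F$ is an entanglement monotone in all finite dimensions.*

*(ii) $f$ is concave on $\Gamma$, and $\nabla f\in K$ at every interior point of $\Gamma$ where $f$ is differentiable.*

*(iii) There is a nonempty set $\mathcal K\subseteq K$ such that $f(v)=\inf_{c\in\mathcal K}c\cdot v$ on $\Gamma$.*

*Proof.* *(iii) implies (i).* Suppose that party $i$ measures and obtains $\psi_k$ with probability $p_k$. For $B\not\ni i$ we have $\rho_B=\sum_kp_k\rho_B^k$. The average decrease of $S_B$ is therefore the Holevo quantity

$$\chi_B=S(\rho_B)-\sum_kp_kS(\rho_B^k)=\sum_kp_kS(\rho_B^k\|\rho_B).$$

It is nonnegative. It is also nondecreasing in $B$, because relative entropy does not increase under a partial trace [15]. So for $t\ge0$ the family $\mathcal U_t=\{B:\chi_B>t\}$ is empty or an access structure for $i$. For $c\in K$ this gives

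$$c\cdot\chi=\int_0^\infty\sum_{B\in\mathcal U_t}c_B\,dt\ge0 .$$

Hence $\sum_kp_kF(\psi_k)\le\sum_kp_k\,c\cdot\mathbf S(\psi_k)\le c\cdot\mathbf S(\psi)$ for all $c\in\mathcal K$. Taking the infimum gives (1).

*(i) implies (ii).* For every $v\in\Gamma$ there are states $\psi_m$ with $\mathbf S(\psi_m)/m\to v$. For $v=\sum_jt_j\mathbf S(\phi_j)$ with $t_j\ge0$, take $\bigotimes_j\phi_j^{\otimes\lfloor mt_j\rfloor}$. Such vectors are dense in $\Gamma$, so the general case follows. Continuity and homogeneity then give $F(\psi_m)/m\to f(v)$.

Choose such sequences $\psi_m,\psi'_m$ for $v,v'\in\Gamma$, and place the two states in orthogonal subspaces at every party. The state $\Omega_m=(\psi_m+\psi_m')/\sqrt2$ has

$$S_A(\Omega_m)=1+\tfrac12S_A(\psi_m)+\tfrac12S_A(\psi_m').$$

Any party can measure which subspace it holds, so $F(\Omega_m)\ge\frac12F(\psi_m)+\frac12F(\psi_m')$. Dividing by $m$ and passing to the limit shows that $f$ is midpoint concave. Since $f$ is continuous, it is concave.

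Next, fix a party $i$ and an access structure $\mathcal U$ for $i$. We purify the standard secret-sharing scheme for $\mathcal U$ [19]. For $b\in\{0,1\}$, let $X_b$ be the set of bit arrays $x=(x_{B,j})_{B\in\mathcal U,\,j\in B}$ satisfying

$$\sum_{j\in B}x_{B,j}=b\pmod2\qquad\text{for every }B\in\mathcal U.$$

Let $x^{(j)}$ be the list of bits with second index $j$, and define

$$|\sigma_b\rangle=\frac1{\sqrt{|X_b|}}\sum_{x\in X_b}|x\rangle_i\bigotimes_{j\ne i}|x^{(j)}\rangle_j,\qquad|\sigma\rangle=\frac{|\sigma_0\rangle+|\sigma_1\rangle}{\sqrt2}.$$

Party $i$ can measure $b$. Flipping both copies of one bit $x_{B,j}$ for each $B\in\mathcal U$ turns $\sigma_1$ into $\sigma_0$. Thus LOCC converts $\sigma$ into $\sigma_0$ with certainty.

Since party $i$ holds a copy of $x$, the reduced state of any $B\not\ni i$ is diagonal. Therefore $S_B(\sigma)-S_B(\sigma_0)$ is the classical mutual information between the uniform bit $b$ and the bits held by $B$. If $B\in\mathcal U$, these bits determine $b$. If $B\notin\mathcal U$, then $B$ contains no member of $\mathcal U$. It misses a bit from each parity constraint, so its bits are independent of $b$. Consequently

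$$\mathbf S(\sigma)-\mathbf S(\sigma_0)=\mathbf 1_{\mathcal U},\tag{9}$$

the indicator vector of $\mathcal U$.

Apply (1) to the conversion $\psi_m\otimes\sigma^{\otimes\lfloor mt\rfloor}\to\psi_m\otimes\sigma_0^{\otimes\lfloor mt\rfloor}$, divide by $m$, and pass to the limit. This gives

$$f\big(v+t\,\mathbf S(\sigma)\big)\ge f\big(v+t\,\mathbf S(\sigma_0)\big)\qquad(v\in\Gamma,\ t>0).$$

At an interior point where $f$ is differentiable, letting $t\to0$ and using (9) gives $\nabla f(v)\cdot\mathbf 1_{\mathcal U}\ge0$. Hence $\nabla f(v)\in K$.

*(ii) implies (iii).* For fixed $i$, the indicator vectors of the families $\{B':B\subseteq B',\ i\notin B'\}$ form a triangular basis. By (9) they lie in the span of $\Gamma$, so $\Gamma$ has nonempty interior.

A concave function is continuous on the interior of its domain and differentiable on a dense subset of it [20, Theorems 10.1 and 25.5]. Let $\mathcal K$ be the set of gradients of $f$ at these points, and put $g(v)=\inf_{c\in\mathcal K}c\cdot v$. If $c=\nabla f(w)$, homogeneity gives $c\cdot w=f(w)$, and concavity gives $f(v)\le c\cdot v$ on $\Gamma$. So $g\ge f$, with equality on a dense subset of the interior. Both functions are finite and concave, so they agree on the whole interior.

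For a boundary point $v$, an interior point $w$ and $0<t<1$,

$$f((1-t)v+tw)=g((1-t)v+tw)\ge(1-t)g(v)+tg(w).$$

Letting $t\to0$ gives $f(v)\ge g(v)$. Thus $f=g$ on $\Gamma$. $\square$

For $n\le3$, every cut separates a single party, and $K$ is the nonnegative orthant. The sufficient condition used in [8,13] is then also necessary. For $n\ge4$ it is not. If $2\le|A|\le n-2$, the coefficient vector of

$$T_A=\sum_{j=1}^nS_j-S_A\tag{10}$$

lies in $K$. Indeed, every access structure for $i$ contains the set of all parties other than $i$, which contributes $+1$, and the only negative coefficient is $-1$. For four parties, the functions (10) supply all the missing generators.

**Corollary.** *For $n=4$, an entropic function is a monotone in all finite dimensions if and only if it is an infimum of nonnegative linear combinations of the ten functions*

$$S_1,\ S_2,\ S_3,\ S_4,\qquad S_{12},\ S_{13},\ S_{14},\qquad T_{12},\ T_{13},\ T_{14}.$$

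*Moreover,*

$$\mathcal M=\min\big\{S_i,\ S_{1j},\ \tfrac13T_{1j}\ :\ 1\le i\le4,\ 2\le j\le4\big\}$$

*is a GME measure, and $\mathcal M\le F$ for every entropic monotone $F$ with $F(\mathrm{GHZ})=1$.*

*Proof.* Let $c\in K$, and let $A$ run over the three two-versus-two cuts. The set of the three parties other than $i$, together with any collection of its two-element subsets, is an access structure for $i$. These two-element subsets represent the three cuts $A$. Hence $c_i\ge\nu:=\sum_A(-c_A)_+$ for every $i$, and

$$c\cdot\mathbf S=\sum_i(c_i-\nu)S_i+\sum_A(c_A)_+S_A+\sum_A(-c_A)_+T_A$$

has nonnegative coefficients. All ten functions belong to $K$, so Theorem 2 gives the first claim and the monotonicity of $\mathcal M$.

Subadditivity gives $T_{12}\ge S_3+S_4$, and similarly for $T_{13}$ and $T_{14}$. So $\mathcal M$ is nonnegative and vanishes exactly on biseparable states.

Each function in the minimum defining $\mathcal M$ equals $1$ on the GHZ state. Write $F$ as in Theorem 2(iii). Each $c\cdot\mathbf S$ with $c\in\mathcal K$ is a nonnegative combination of these functions, with total weight $c\cdot\mathbf S(\mathrm{GHZ})\ge1$. Therefore $c\cdot\mathbf S\ge\mathcal M$, and so $F\ge\mathcal M$. $\square$

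The corollary also explains Lemma 2. With $E=S$, the volume $V_l$ does not depend on $S_l$. The condition $c_l\ge\nu$ then forces all six remaining derivatives to be nonnegative, so obtuse dihedral angles must be excluded.

Finally, we compare these measures with GMC and the polytope measure. Consider the GHZ state and the cluster state

$$|\mathrm{Cl}\rangle=\tfrac12\big(|0000\rangle+|0011\rangle+|1100\rangle-|1111\rangle\big).$$

Both have $S_i=S_{12}=1$. The other two entropies equal $1$ for the GHZ state and $2$ for the cluster state. GMC equals $1$ on both states, whereas (3) gives

$$\mathcal V(\mathrm{GHZ})=\frac{\sqrt2}{12}<\mathcal V(\mathrm{Cl})=\frac1{12}\sqrt{3-(2-z)^2},$$

with $z=(3/2)^\alpha$ for $E=C^2$ and $z=2^\alpha$ for $E=S$.

No cutwise measure can rank the GHZ state above the cluster state. For example, their polytope volumes are $20/3$ and $28/3$ [13]. In contrast,

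$$\mathcal M(\mathrm{GHZ})=1>\mathcal M(\mathrm{Cl})=\tfrac23 .$$

The entropic fill was advocated in [10] partly because it gives this order. The measure $\mathcal M$ gives it with a proof of monotonicity, and so detects an obstruction to LOCC conversion that every cutwise measure misses.

## IV. Conclusion

The volume of the concurrence tetrahedron of [9] is not an entanglement monotone. Raising the edges to a power $\alpha\le\log_2(4/3)$ and taking the smallest of the four volumes gives a GME measure in all finite dimensions. The conditions (8) are exact for each tetrahedron and for the family of weighted geometric means. We have not determined whether the minimum $\mathcal V$ remains a monotone for some $\alpha$ with $\alpha_0<\alpha\le2/3$.

Theorem 2 decides monotonicity in all finite dimensions for every continuous homogeneous function of the cut entropies, with any number of parties. From four parties on, it yields monotones outside the cutwise class. In fixed local dimensions more functions may be monotones, and the monotonicity of the entropic fill for four qubits remains open.

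## Appendix: A deterministic counterexample for four qubits

Take $E=C^2$ and $\alpha=1$ in (3), and leave out the party with the largest $C_l$, as in [9]. Let $|ij\rangle$ be the four-qubit basis vector with ones exactly at positions $i$ and $j$. Consider

$$|\psi\rangle\propto|0000\rangle+\epsilon\sum_{i<j}\sqrt{q_{ij}}\,|ij\rangle,$$

$$q_{12}=q_{13}=q_{23}=1,\qquad q_{14}=2-\eta,\qquad q_{24}=0,\qquad q_{34}=3,$$

with small $\eta>0$. Party 3 measures with the operators

$$N_\pm=\tfrac1{\sqrt2}\big(|0\rangle\langle0|+\sqrt{1-\eta}\,|1\rangle\langle1|\pm\sqrt\eta\,|0\rangle\langle1|\big).$$

The two outcomes differ by $\sigma_z^{\otimes4}$, so this is a deterministic conversion to a pure state. It multiplies $q_{13},q_{23},q_{34}$ by $1-\eta$. It also adds terms with a single excitation, which do not contribute to any $w_A$.

In the notation of Lemma 3, $(w_1,w_2,w_3,w_4)$ changes from $(4-\eta,\,2,\,5,\,5-\eta)$ to $(4-2\eta,\,2-\eta,\,5-5\eta,\,5-4\eta)$. For small $\epsilon$, the rule therefore selects $V_3$ for the input and $V_4$ for the output. As $\epsilon\to0$, the matrix $G/(4\epsilon^2)$ has diagonal entries $w_i$ and off-diagonal entries $q_{ij}$. As $\eta\to0$, the input and output determinants tend to

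$$\det\begin{pmatrix}4&1&2\\1&2&0\\2&0&5\end{pmatrix}=27,\qquad\det\begin{pmatrix}4&1&1\\1&2&1\\1&1&5\end{pmatrix}=31 .$$

Choosing first $\eta$ and then $\epsilon$ small, the volume increases by a factor close to $\sqrt{31/27}$.
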